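\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ft}{\tilde{\mathcal{F}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\val}{\mathrm{v}}
\newcommand{\Dic}{\mathrm{Dic}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\title{Polar curves and the dicritical Poincar\'e problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

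\begin{abstract}
Genzmer and Mol bounded the degree of an algebraic curve $S$ invariant by a foliation $\FF$ on $\PP$, under restrictions on the number of branches of $S$ attached to each dicritical component. We give a short proof of their theorem. It consists in intersecting the total transform of $S$ first with the normal bundle of the desingularized foliation and then with a polar curve. The bound becomes explicit: $\deg(S)\leq (r+2)(\deg(\FF)+1)+1$, where $r$ is the number of branches allowed on the dicritical components of valence zero or at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S\subset\PP$ be a curve of degree $d_0$ invariant by a holomorphic foliation $\FF$ of degree $d$. The question of whether $d_0$ can be bounded in terms of $d$ goes back to H.~Poincar\'e \cite{Poi}. The inequality $d_0\leq d+2$ was proved by D.~Cerveau and A.~Lins Neto \cite{CL} for nodal curves, and by M.~Carnicer \cite{Car} for curves avoiding the dicritical singularities of $\FF$. M.~Brunella \cite{Bru97} later explained both results by means of the $GSV$-index. At dicritical singularities some hypothesis is needed, even when their analytic types are fixed \cite{LN}. In 2006, N.~Corral and P.~Fern\'andez-S\'anchez \cite{CF} obtained a bound when all local branches of $S$ are isolated separatrices.

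Y.~Genzmer and R.~Mol \cite{GM} allowed non-isolated branches. Their solution of the Poincar\'e problem \cite[Theorem E]{GM} says that $d_0$ is bounded by a function of $d$ and $r$ if $S$ has at most one branch attached to each dicritical component of valence one, none attached to those of valence two, and at most $r$ attached to each of the others. The proof has two parts. A study of local polar invariants leads to an inequality involving balanced equations of separatrices \cite[Theorem C]{GM}. The error term in this inequality is then estimated by bounding, in terms of the Milnor number, the length of the desingularization of the curves involved. This second part rests on \cite{CF}, on the Separatrix Theorem and on a case analysis of resonant, Dulac and nilpotent singularities. It produces no explicit function of $d$ and $r$.

The closest later result that we know is due to P.~Fortuny Ayuso and J.~Rib\'on \cite{FR}. They prove that $d_0\leq 2d+2$ for \emph{weakly isolated} curves, a class which includes those of \cite{CL} and \cite{CF}. It does not include all the curves of \cite{GM}, as the example in subsection~\ref{sub-pencil} shows. On the local side, the invariants of \cite{GM} have been expressed through the intersection matrix of the exceptional divisor in \cite{FFMR,FFM}.

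In this paper we prove Theorems C and E of \cite{GM}, the latter with the bound
\[
d_0\leq (r+2)(d+1)+1,
\]
which to our knowledge is new. The remaining theorems of \cite{GM}, which are local, are neither used nor reproved. We rely only on the classical facts listed in section~\ref{sec-basic}. Milnor numbers play no role, and there is no induction on the number of blow-ups.

Section~\ref{sec-balanced} deals with the first part. The inequality of Genzmer and Mol, Theorem~\ref{thm-inequality} below, comes from a single intersection number on the desingularized surface. This is the normal crossings argument of \cite{CL,Bru97}, and it may be seen as a global form of the multiplicity formulas of C.~Hertling \cite{Her} and Genzmer \cite{Gen}.

Section~\ref{sec-polar} replaces the second part. A dicritical component of valence $\val$ has, at the moment it is created, at least $\val-2$ points of tangency with the foliation. A polar curve passes through all of them, and Lemma~\ref{lem-polar} shows that each point accounts for a different branch of the polar. The error term is therefore controlled by B\'ezout's Theorem. The idea of intersecting $S$ with a polar curve appears in the treatment of the non-dicritical case by F.~Cano, Corral and Mol \cite{CCM}. Our lemma is an analogue for polar curves of the fact that each connected component of the invariant part of the divisor carries a separatrix (see \cite{Mol} and \cite[Proposition 3.7]{CFR}). Like M.~Toma's proof of the Separatrix Theorem \cite{Tom}, it exploits the negativity of the intersection form. The two estimates are combined in section~\ref{sec-poincare}, where the bound is stated as Theorem~\ref{thm-bound}.

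\section{Basic notions and notations}
\label{sec-basic}

Throughout, $\FF$ is a foliation of degree $d$ on $\PP$ and $S$ is a reduced, possibly reducible, invariant curve of degree $d_0$. The normal bundle of $\FF$ is $\mathcal{O}(d+2)$. In affine coordinates, $\FF$ is defined by $P\,\dd x+Q\,\dd y$, where $P$ and $Q$ are coprime polynomials of degree at most $d+1$. A \emph{separatrix} at a point is an irreducible formal invariant curve through it. For the facts recalled here, see \cite[Chapters 1 and 2]{Bru}.

Let $\pi:\MM\to\PP$ be the minimal reduction of the singularities of $\FF$ lying on $S$ \cite{Sei}, with exceptional divisor $\DD$. Write $\Ft$ and $\tilde S$ for the strict transforms. The irreducible components of $\DD$ that are not invariant by $\Ft$ are called \emph{dicritical}, and they form the set $\Dic$. The reduction has the following properties:
\begin{enumerate}[(i)]
\item The singularities of $\Ft$ on $\DD$ are simple. In particular, each has exactly two separatrices, which are smooth and transverse.
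\item The dicritical components are pairwise disjoint, and $\Ft$ is regular and transverse to them at all of their points.
\end{enumerate}
Minimality is used only in the following form: a non-corner point of a dicritical component is blown up only if the foliation is singular or tangent to the component there. By convention, a singular point of $\FF$ on $S$ which is already simple is blown up once. This creates no dicritical component.

The strict transforms of the separatrices are thus smooth and disjoint, and each crosses $\DD$ transversely at a non-corner point. We say that the separatrix is \emph{attached} to the component containing that point, and that it is \emph{isolated} if this component is invariant. A singularity of $\FF$ is a \emph{generalized curve} if no saddle-node lies over it. For $D\in\Dic$, the \emph{valence} $\val(D)$ is the number of other components of $\DD$ meeting $D$, and
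\[
s(D)=\tilde S\cdot D
\]
is the number of local branches of $S$ attached to $D$. Valence zero corresponds to radial singularities. Finally, $\nu_C(S)$ denotes the coefficient of an irreducible curve $C\subset\MM$ in the divisor $\pi^*S$.

Let $C$ be a smooth invariant curve. If, near $q\in C$, we have $C=\{y=0\}$ and $\Ft$ is given by $a\,\dd x+b\,\dd y$, we set $\Ind(C,q)=\mathrm{ord}_q\, b(x,0)$. This index is zero at regular points, positive at singular points, and equal to one at simple singularities other than saddle-nodes. Let $N$ be the normal bundle of $\Ft$. For $C$ smooth, compact and invariant, and for $D\in\Dic$, we have
\begin{equation}
\label{eq-index}
N\cdot C=C\cdot C+\sum_{q\in C}\Ind(C,q),
\qquad\qquad N\cdot D=2 .
\end{equation}
The second formula holds because $N|_D\simeq T_D$ by transversality. We shall also use that $Z\cdot Z<0$ for every non-zero divisor $Z$ supported in $\DD$.

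\section{Balanced equations and the degree of an invariant curve}
\label{sec-balanced}

Let $\Gamma$ be the reduced divisor formed by $\tilde S$ and the invariant components of $\DD$. Its components are smooth and cross transversely, at singular points of $\Ft$. For a component $C$ of $\Gamma$, let $\iota(C)$ be the number of singular points of $\Ft$ on $C$ which lie on no other component of $\Gamma$. This number is zero if $C\subset\tilde S$. If $C\subset\DD$, it counts the isolated separatrices attached to $C$ which are not branches of $S$.

\begin{prop}
\label{prop-degree}
We have
\begin{equation}
\label{eq-degree}
d_0(d+2-d_0)\ \geq\ \sum_{C\subset\Gamma}\iota(C)\,\nu_C(S)+\sum_{D\in\Dic}\bigl(2-\val(D)-s(D)\bigr)\nu_D(S),
\end{equation}
with equality if $\Ft$ has no saddle-nodes on $\DD$.
\end{prop}

\begin{proof}
The class $N-\Gamma$ differs from $\pi^*\mathcal{O}(d+2-d_0)$ by a divisor supported in $\DD$. Hence
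\[
d_0(d+2-d_0)=(N-\Gamma)\cdot\pi^*S=\sum_{C}\nu_C(S)\,(N-\Gamma)\cdot C ,
\]
where $C$ runs over the components of $\Gamma$ and the dicritical components. For $C\subset\Gamma$, formula \eqref{eq-index} gives
\[
(N-\Gamma)\cdot C=\sum_{q\in C}\Ind(C,q)-(\Gamma-C)\cdot C\geq\iota(C),
\]
with equality in the absence of saddle-nodes. For $D\in\Dic$, all the neighbors of $D$ in $\DD$ are invariant, so that $(N-\Gamma)\cdot D=2-\val(D)-s(D)$.
\end{proof}

This is all we need for the Poincar\'e problem. To recognize in \eqref{eq-degree} the inequality of \cite{GM}, we recall a notion from \cite{Gen,GM}.

\begin{defn}
A \emph{balanced equation of separatrices} at $p\in\Sing(\FF)\cap S$ is a formal meromorphic function $\hat F_p$ whose divisor is a combination of separatrices of the following kind. Every isolated separatrix has coefficient one and, for each $D\in\Dic$ over $p$, the coefficients of the separatrices attached to $D$ add up to $2-\val(D)$. It is \emph{adapted} to $S$ if the branches of $S$ at $p$ occur with coefficient one.
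\end{defn}

\begin{maintheorem}[{\cite[Theorem C]{GM}}]
\label{thm-inequality}
For any balanced equations $\hat F_p$ adapted to $S$,
\[
d_0\leq d+2+\frac{1}{d_0}\sum_{p\in\Sing(\FF)\cap S}
\Bigl[(S,(\hat F_p)_\infty)_p-(S,(\hat F_p)_0\setminus S)_p\Bigr].
\]
Equality holds when the singularities of $\FF$ on $S$ are generalized curves.
\end{maintheorem}

\begin{proof}
Let $B$ be a separatrix at $p$, attached to $C$ and not contained in $S$. Its strict transform meets $\pi^*S$ only on $C$, transversely, so $(S,B)_p=\nu_C(S)$. In the divisor of $\hat F_p$, the coefficients of these separatrices add up to $\iota(C)$ if $C$ is invariant, and to $2-\val(C)-s(C)$ if $C$ is dicritical. The sum in the statement is therefore the opposite of the right side of \eqref{eq-degree}.
\end{proof}

\section{Polar curves and dicritical components}
\label{sec-polar}

Choose affine coordinates $(x,y)$ whose domain contains $\Sing(\FF)\cap S$, in such a way that:
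\begin{enumerate}[(i)]
\item the point at infinity of the vertical lines is not on $S$;
\item for $p\in\Sing(\FF)\cap S$, the vertical direction at $p$ is not a center of blow-up of $\pi$.
\end{enumerate}
A generic choice will do. The \emph{polar curve} $\Pol$ is the closure in $\PP$ of the divisor $\{Q=0\}$. In the affine plane, it is the locus where $\FF$ is singular or vertical. By (i), no component of $S$ is a vertical line or the line at infinity. If $Q$ vanished on a component of $S$, invariance would then force $P$ to vanish on it as well, which is impossible. Thus $\Pol$ is a curve of degree at most $d+1$ having no component in common with $S$. We denote its strict transform by $\tilde\Pol$.

Fix an order for the blow-ups composing $\pi$. For $D\in\Dic$, let $\MM_D$ be the surface produced by the blow-up that creates $D$.

\begin{defn}
A \emph{free center} of $D$ is a point of $D\subset\MM_D$ which is not a corner and is blown up afterwards. We let $\beta(D)$ be the number of free centers of $D$ if $\val(D)>0$, and we set $\beta(D)=1$ if $\val(D)=0$.
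\end{defn}

In $\MM_D$ there are at most two corners on $D$. The points where $D$ meets the rest of $\DD$ project injectively to corners or free centers. Consequently,
\begin{equation}
\label{eq-valence}
\val(D)-2\leq\beta(D).
\end{equation}

Let $q$ be a free center of $D$ and let $\DD_q\subset\DD$ be the fiber of $\MM\to\MM_D$ over $q$. The component of $\DD_q$ meeting $D$ is invariant, because dicritical components are disjoint. Let $H_q$ be the connected component of the invariant part of $\DD_q$ which contains it. Since $\DD_q$ meets the rest of $\DD$ only on $D$, the set $H_q$ is a connected component of the invariant part of $\DD$. It determines the pair $(D,q)$: among the components of $\DD$ meeting $H_q$, the first to be created is $D$, and $q$ is the image of $H_q$ in $\MM_D$. Hence \emph{the sets $H_q$, for all free centers of all dicritical components, are pairwise disjoint}.

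\begin{lem}
\label{lem-polar}
The curve $\tilde\Pol$ meets each $H_q$.
\end{lem}

\begin{proof}
We may assume that $q$ lies over the origin. By (ii), near $q$ the function $x$ vanishes only on $D$. So there are coordinates $(u,z)$ on $\MM_D$, centered at $q$, in which $D=\{u=0\}$ and $x$ is a power of $u$. Let the foliation be given there by $a\,\dd u+b\,\dd z$, with $a$ and $b$ coprime. As $D$ is dicritical, $u$ does not divide $b$. Off $D$, the equation $b=0$ says that the foliation is singular or tangent to a level of $x$. Thus $\{b=0\}$ is the support of the strict transform of $\Pol$ near $q$. By minimality, $b(q)=0$. It follows that $\tilde\Pol$ meets $\DD_q$, and we are done if $H_q=\DD_q$.

Otherwise, since $\DD_q$ is connected, $H_q$ meets a dicritical component contained in $\DD_q$. Let $\phi=-a/b$ be the slope $\dd z/\dd u$ of the leaves, and consider the meromorphic function
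\[
\psi=u\,\frac{\partial\phi}{\partial z}.
\]
It is holomorphic off $\{b=0\}$ and vanishes along $D$. We keep the same names for the lifts of these functions to $\MM$.

We claim that \emph{$\psi$ is a positive constant along each dicritical component $D'\subset\DD_q$}. At a general point of $D'$, take coordinates $(\xi,t)$ such that $D'=\{\xi=0\}$, the leaves are the levels of $t$, and $u=\xi^n$ with $n\geq 1$. With subscripts denoting partial derivatives,
\[
\phi=\frac{z_\xi}{n\,\xi^{n-1}},\qquad
\frac{\partial}{\partial z}=\frac{1}{z_t}\,\frac{\partial}{\partial t},
\qquad\text{hence}\qquad
\psi=\frac{\xi}{n}\,\frac{z_{t\xi}}{z_t}.
\]
Since $z$ vanishes on $D'$, so does $z_t$, say to order $m\geq1$. The last formula gives $\psi|_{D'}=m/n$, which proves the claim.

Suppose now that $\tilde\Pol$ misses $H_q$. By the claim, the divisor of poles $Z$ of $\psi$ in a small neighborhood of $H_q$ is supported in $H_q$. It is linearly equivalent there to the divisor of zeros $Z'$, with which it shares no component. Thus $Z\cdot Z=Z\cdot Z'\geq0$, which forces $Z=0$. So $\psi$ is holomorphic near the compact connected curve $H_q$, and therefore constant on it. But $\psi$ is zero where $H_q$ meets $D$, and positive where $H_q$ meets a dicritical component of $\DD_q$. This is a contradiction.
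\end{proof}

\begin{prop}
\label{prop-bezout}
We have
\[
\sum_{D\in\Dic}\beta(D)\,\nu_D(S)\leq(d+1)\,d_0 .
\]
\end{prop}

\begin{proof}
By B\'ezout's Theorem and the projection formula,
\[
(d+1)\,d_0\ \geq\ \tilde\Pol\cdot\pi^*S\ \geq\ \sum_{C\subset\DD}\nu_C(S)\,(\tilde\Pol\cdot C),
\]
and all terms in the sum are non-negative. Let $q$ be a free center of $D$. The total transform of $S$ in $\MM_D$ contains $\nu_D(S)\,D$, so $\nu_C(S)\geq\nu_D(S)$ for every $C\subset\DD_q$. By Lemma~\ref{lem-polar}, the components of $H_q$ contribute at least $\nu_D(S)$ to the sum. These contributions add up, since the $H_q$ are disjoint. Finally, if $\val(D)=0$, then $D$ is the whole fiber of $\pi$ over a singular point of $\FF$, and this point lies on $\Pol$. In that case $D$ itself contributes at least $\nu_D(S)$.
\end{proof}

\section{The Poincar\'e problem for dicritical singularities}
\label{sec-poincare}

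We now obtain \cite[Theorem E]{GM}, with an explicit bound.

\begin{maintheorem}
\label{thm-bound}
Let $\FF$ be a foliation of degree $d$ on $\PP$, let $S$ be an invariant curve of degree $d_0$, and let $r\geq0$ be an integer. Suppose that, at each $p\in\Sing(\FF)\cap S$, the germ of $S$ consists of any number of isolated separatrices together with:
\begin{enumerate}[(a)]
\item at most one branch attached to each dicritical component of valence one;
\item no branch attached to a dicritical component of valence two;
\item at most $r$ branches attached to each dicritical component of valence at least three;
\item at most $r$ branches attached to the dicritical component of valence zero, when $p$ is radial.
\end{enumerate}
Then
\[
d_0\leq(r+2)(d+1)+1 .
\]
\end{maintheorem}

\begin{proof}
Every $D\in\Dic$ satisfies
\begin{equation}
\label{eq-condition}
s(D)+\val(D)-2\leq(r+1)\,\beta(D).
\end{equation}
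Indeed, the left side is at most $0$ in cases (a) and (b). In case (c) it is at most $(r+1)(\val(D)-2)$, and \eqref{eq-valence} applies. In case (d) it is at most $r-2$, while $\beta(D)=1$. Propositions \ref{prop-degree} and \ref{prop-bezout} now give
\[
d_0(d_0-d-2)\leq\sum_{D\in\Dic}\bigl(s(D)+\val(D)-2\bigr)\nu_D(S)\leq(r+1)(d+1)\,d_0 ,
\]
and it remains to divide by $d_0$.
\end{proof}

\begin{rem}
The same proof gives $d_0\leq d+2+k(d+1)$ whenever \eqref{eq-condition} holds with a real number $k\geq 0$ in place of $r+1$. If there are no dicritical components, the choice $k=0$ is Carnicer's inequality. Moreover, hypotheses (a) and (b) are needed only for the components having no free center. On the others, $r$ branches may be allowed without changing the bound. When all branches are isolated, Theorem~\ref{thm-bound} gives $2d+3$, one more than the bound of \cite{FR}.
\end{rem}

\subsection{A foliation of degree one}
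Hypothesis (b) cannot be dropped, as observed in \cite{GM}. For coprime integers $m,n$ with $1<m<n-1$, the foliation with first integral $x^m/y^n$ has degree one, and its generic invariant curve has degree $n$. Its two dicritical components have valence two and no free center, so Proposition~\ref{prop-bezout} says nothing about them.

\subsection{Generic pencils}
\label{sub-pencil}
A generic pencil of curves of degree $n$ defines a foliation of degree $d=2n-2$, and its base points are radial singularities. The union $S$ of $r$ smooth members of the pencil contains no other singular point of the foliation. It satisfies the hypotheses of Theorem~\ref{thm-bound} and has degree $r(d+2)/2$. The order of growth $rd$ in the theorem is therefore optimal. For $r\geq4$ this degree exceeds $2d+2$, so $S$ is not covered by the theorem of \cite{FR}.

\end{document}
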